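# Quantum Relaxation of Magnetisation without Nuclear Spin Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A magnetic particle in the quantum regime is usually pushed far off resonance by its own nuclear spins. In the theory of Prokof'ev and Stamp it stays frozen unless nuclear spin diffusion sweeps it through resonance. With diffusion, their estimate of the relaxed fraction grows as $\ln t/\ln\ln t$.

We derive the long-time relaxation law with no spin diffusion, to all orders in the tunnelling amplitude. We take a large number of nuclei with continuously distributed hyperfine couplings. In this limit the magnetisation becomes the velocity of a one-dimensional Dirac particle in a random medium, and relaxation becomes backscattering.

The particles are not frozen. With one tunnelling path the relaxed fraction follows the $\ln t/\ln\ln t$ law. With two interfering paths, virtual tunnelling gives the faster law $(\ln t)^{3/2}/\ln\ln t$. We prove both laws, with their exact coefficients.

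## I. INTRODUCTION

### A. Relaxation in a Static Spin Bath

Prokof'ev and Stamp [1] argued that nuclear spins control the low-temperature relaxation of an insulating magnetic grain. They reached two conclusions. Without internuclear interactions, only a fraction of grains proportional to the tunnelling amplitude ever relaxes ("degeneracy blocking"). With fast spin diffusion, the relaxed fraction grows roughly logarithmically in time [their Eq. (6.1)].

This picture underlies later spin bath theory [2], the square-root law for interacting molecules [3], and the interpretation of experiments [4]. Other work has treated incoherent rates [5], field sweeps [6], nuclear precession as a source of fluctuating bias [7], and mean-field dynamics with correlation corrections [8]. We know of no controlled derivation of the long-time law for the closed system.

The blocking argument neglects the fact that the energy absorbed by a few flipped nuclei depends on which nuclei flip. In a large bath these energies form a continuum. We keep this effect, together with all orders of virtual tunnelling.

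Section II maps the problem onto a Dirac equation. Sections III and IV give matching upper and lower bounds on the relaxation, and Section V combines them.

### B. The Model, and the Relaxation Laws

The two lowest states of the giant spin are described by Pauli matrices $\vec\tau$, and the $N$ nuclei by $\vec\sigma_j$. In an external bias $\xi$,

$$H=\tau_z(\epsilon-\xi)+\tau_+Q+\tau_-Q^\dagger,\qquad \epsilon=\tfrac12\sum_j\omega_j\sigma_j^z .\tag{1.1}$$

With $\Theta=\sum_j\alpha_j\sigma_j^x$ and any fixed $\Delta>0$ and real $\Phi$, we consider

$$\text{model A: } Q=\Delta e^{i\Theta},\qquad\qquad \text{model B: } Q=2\Delta\cos(\Phi+\Theta).\tag{1.2}$$

Model B is Eq. (4.1) of Ref. [1] with a transverse co-flip axis, no static transverse fields and no barrier fluctuations. Model A keeps one of the two tunnelling paths. After a $\tau_z$-dependent rotation of each nucleus, it is also the "orthogonality blocking" model of Refs. [1,2].

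As $N\to\infty$ we assume the following.

- The $\omega_j>0$ are bounded, and their empirical distribution has a limit without atoms.
- $\max_j|\alpha_j|\to0$, and $\sum_j\alpha_j^2\delta(\omega-\omega_j)$ converges weakly to a function $\varrho\not\equiv0$ that is continuous on a compact interval and zero outside it.

Two energy scales enter the results:

$$\omega_m=\max\operatorname{supp}\varrho,\qquad \nu^2=\int_0^\infty\omega^2\varrho(\omega)\,d\omega .\tag{1.3}$$

Initially $\tau_z=1$ and the nuclear state is proportional to $e^{-\beta\epsilon}$, with $\beta=O(N^{-1/2})$ and $\xi=O(N^{1/2})$. Let $W$ be the Gaussian density with variance $E_0^2=\sum_j\omega_j^2/4$ and mean $-\beta E_0^2$. Let $P(t)$ be the probability that $\tau_z=1$ at time $t$.

We shall prove that

$$R(t)=\lim_{N\to\infty}\frac{1-P(t)}{W(\xi)}\tag{1.4}$$

exists and is independent of $\beta$ and $\xi$. As $t\to\infty$, its average $\bar R(t)=t^{-1}\int_0^\infty e^{-s/t}R(s)\,ds$ obeys

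$$\boxed{\ \bar R(t)\sim\frac{\omega_m}{2}\,\frac{\ln t}{\ln\ln t}\quad\text{(A)},\qquad \bar R(t)\sim\frac{\sqrt6}{27}\,\nu\,\frac{(\ln t)^{3/2}}{\ln\ln t}\quad\text{(B)}.\ }\tag{1.5}$$

Here $\sim$ means that the ratio tends to 1. The same laws hold for $R(t)$ itself outside a set of times of density zero.

We fix a unit of energy and set $\hbar=1$. The letters $C,c$ denote positive constants, and $\delta$ is an arbitrarily small fixed number. For a real energy $E>0$ we write $k=2E$ and $\Lambda=\ln k$. Define

$$I(k)=\frac{k\ln k}{\omega_m}\quad\text{(A)},\qquad I(k)=\frac32\Big(\frac{2k\ln k}{\nu}\Big)^{2/3}\quad\text{(B)},\tag{1.6}$$

and define $k_*$ by $I(k_*)=\ln t$. Then (1.5) is the statement $\bar R\sim k_*/2$.

## II. GIANT SPINS AND THE DIRAC EQUATION

In this section we remove the nuclei exactly and express $\bar R$ through reflection coefficients. The first step is a central limit theorem for spin fluctuations, in the spirit of Ref. [9]. The second uses the Weyl-function methods of Johnson, Moser and Kotani [10].

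### A. The Large-$N$ Limit

Put $Q(x)=e^{i\epsilon x}Qe^{-i\epsilon x}$. For a history with flips at $0<t_1<\dots<t_n<t$, let $x_l=\int_0^{t_l}\tau_z\,ds$ and $x=\int_0^t\tau_z\,ds$. The Dyson series is

$$\langle\downarrow|e^{-iHt}|\uparrow\rangle=\sum_{n\ \rm odd}(-i)^n\!\int\! dt_1\cdots dt_n\;e^{-i(\epsilon-\xi)x}\,Q^\dagger(x_n)\cdots Q(x_2)Q^\dagger(x_1).\tag{2.1}$$

Thus $1-P$ is a sum over pairs of histories, with $n,n'$ flips and end points differing by $y$. Each pair gives at most $2^{n+n'}$ terms. Up to a constant phase, each term is $\Delta^{n+n'}e^{-i\xi y}\prod_j\langle V_j\rangle$.

Here $V_j\in SU(2)$ lies within $(n+n')|\alpha_j|$ of $e^{i\omega_jy\sigma^z/2}$. The squared length of its vector part is therefore at least $\frac12\sin^2(\omega_jy/2)-(n+n')^2\alpha_j^2$. The nuclear polarisations tend to zero, and the limiting distribution of the $\omega_j$ has no atoms. Hence, for $|y|\le2t$,

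$$\Big|\prod_j\langle V_j\rangle\Big|\le\min\{1,\ e^{-cNy^2+C(n+n')^2}\}.\tag{2.2}$$

Use $y$ as an integration variable in place of $t_1$. Its integral is $O((n+n')N^{-1/2})$, and the other time integrals give at most $t^{n+n'-1}/[(n-1)!\,n'!]$. We may therefore take the limit of $N^{1/2}(1-P)$ term by term, with $y=O(N^{-1/2})$.

Expand $\ln\langle V_j\rangle$ to second order in $\alpha_j$. The linear term vanishes, and the remainder is $o(\alpha_j^2)$ uniformly in $j$. This gives

$$\prod_j\langle V_j\rangle=\langle e^{i\epsilon y}\rangle\ \mathbb E\,e^{i\sum_l\pm\phi(x_l)}+o(1).$$

The sum runs over the flips of both histories, and $\phi$ is the centred stationary Gaussian process with

$$\mathbb E\,\phi(x)\phi(0)=\int_0^\infty\varrho(\omega)\cos\omega x\,d\omega .\tag{2.3}$$

In the limit, $e^{i(\epsilon-\xi)y}$ is thus replaced by $2\pi W(\xi)\delta(y)$. The operator $Q(x)$ is replaced by $q(x)=\Delta e^{i\phi(x)}$ in model A, and by $q(x)=2\Delta\cos(\Phi+\phi(x))$ in model B. The resulting series is the Dyson series of a Dirac operator $D$. This proves (1.4), with

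$$R(t)=2\pi\,\mathbb E\!\int\!|(e^{-iDt})_{21}(x,0)|^2dx,\qquad D=\begin{pmatrix}-i\partial_x&q\\ q^*&i\partial_x\end{pmatrix}.\tag{2.4}$$

### B. Relaxation as Backscattering

Let $z=E+i\eta$ with $\eta=1/2t$. The equation $D\psi=z\psi$ has a solution decaying at $+\infty$, for which we set $r=\psi_2/\psi_1$. For the solution decaying at $-\infty$ we set $l=\psi_1/\psi_2$. Both ratios are stationary processes in the unit disc, and

$$r'=-2izr+iq^*+iqr^2,\qquad l'=2izl-iq-iq^*l^2 .\tag{2.5}$$

The law of $q$ is invariant under $q\to q^*$ and under $q(x)\to q^*(-x)$. The averages below are therefore even in $E$ and symmetric between left and right.

Put $\kappa=(1+|r|^2)/(1-|r|^2)$. Equation (2.5) gives

$$[\ln(1-|r|^2)]'=-2\eta(\kappa-1)+2\operatorname{Re}(iqr).\tag{2.6}$$

This forces $1-|r|^2\ge c\eta$, since otherwise $|r|$ would reach 1. Averaging gives

$$\eta\,\mathbb E(\kappa-1)=\operatorname{Re}M(z),\qquad M(z)=i\,\mathbb E[qr].\tag{2.7}$$

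The function $M$ is analytic in the upper half-plane, and $|M|\le2\Delta$.

The flux $|\psi_1|^2-|\psi_2|^2$ has derivative $-2\eta|\psi|^2$. Relative to its value at the origin it equals $J(x)=\exp(-2\eta\int_0^x\kappa)$ for $x>0$. Define $J$ for $x<0$ in the same way, using $l$.

Consider the columns of $G(x,0)=(D-z)^{-1}(x,0)$, and evaluate $r,l$ at the origin. The first column has $\psi_1(0+)=i/(1-lr)$ and $\psi_2(0)=ir/(1-lr)$. Flux balance gives, for either column,

$$2\eta\int|\psi|^2dx=\mathcal N\equiv\operatorname{Re}\frac{1+lr}{1-lr}.$$

The columns are proportional on each half-line, with ratio $l$ on the right and $r$ on the left. Their fluxes therefore differ by $\mathcal TJ(x)$, where

$$\mathcal T=\frac{(1-|l|^2)(1-|r|^2)}{|1-lr|^2}\le1 .$$

It follows that $2\eta\int(|G_{21}|^2+|G_{12}|^2)\,dx=\mathcal N-\mathcal C$, with $\mathcal C=\mathcal T\eta\int J\,dx\in[0,1]$.

Flux balance inside the light cone bounds the integral in (2.4) by $\frac12\int_0^t|q|^2$. We may thus apply Plancherel's theorem in time, obtaining

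$$\bar R(t)=\tfrac12\int\mathbb E(\mathcal N-\mathcal C)\,dE,\qquad \mathcal N-\mathcal C\ge0 .\tag{2.8}$$

We need two estimates for this integrand. First, with $\dot r=\partial_zr$, Eq. (2.5) gives

$$\Big(\frac{l\dot r}{1-lr}\Big)'=-iq\dot r-\frac{2ilr}{1-lr}.$$

Hence $\mathbb E\mathcal N-1=\operatorname{Re}(iM')$, and

$$\int_{E_1}^{E_2}\mathbb E\mathcal N\,dE=E_2-E_1+O(\Delta).\tag{2.9}$$

Second, convexity gives $\mathbb E\mathcal N\le\mathbb E\kappa$. Also $1-\mathcal T\le C(|l|^2+|r|^2)$ and $J(x)\ge e^{-2\eta x}[1-2\eta\int_0^x(\kappa-1)]$. Together these give

$$\mathbb E(\mathcal N-\mathcal C)\le C\operatorname{Re}M(E+i\eta)/\eta .\tag{2.10}$$

For real energy, (2.5) acts by isometries of the hyperbolic metric $2|dv|/(1-|v|^2)$ on the disc. We denote the corresponding distance by $d$.

## III. LARGE BIAS: THE FROZEN GRAINS

Let $\gamma(E)\ge0$ be the boundary value of $\operatorname{Re}M$, which is the inverse localisation length. We show that, for every $\delta>0$ and all large $K$,

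$$\int_{|E|>K}\gamma\,dE\le e^{-(1-\delta)I(2K)} .\tag{3.1}$$

We use the Borell–TIS inequality [11]. For a centred Gaussian field with variance at most $V$, it states that $\Pr(\sup>\mathbb E\sup+b)\le e^{-b^2/2V}$. For our band-limited fields, on regions of size polynomial in $k$, the entropy bound [11] gives $\mathbb E\sup\le C\sqrt{V\Lambda}$.

### A. Reduction to a Finite Sample

Fix a large energy $E_1=k/2$. Introduce the entire cutoff function

$$\chi_\ell(x)=\frac1{k\sqrt\pi}\int_0^\ell e^{-(x-s)^2/k^2}ds,\qquad \ell=k^3 .$$

Form $q_\ell$ from $q$ by replacing $\phi$ by $\phi_\ell=\chi_\ell\phi$ and multiplying by $\chi_\ell$. Let $r_\ell$ be the corresponding solution of (2.5), and put $M_\ell=i\int q_\ell r_\ell\,dx$. This function is analytic and bounded by $C\ell$. At real energy, (2.6) gives

$$0\le\operatorname{Re}M_\ell=\ln\cosh(d_\ell/2)\le d_\ell^2/8,\qquad d_\ell=\lim_{x\to-\infty}d(r_\ell(x),0).\tag{3.2}$$

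On the line $\operatorname{Im}z=4\Delta+1$, subtracting two copies of (2.5) gives

$$|\delta r(x)|\le2\int_x^\infty e^{-2(x'-x)}|\delta q(x')|\,dx'.$$

On that line $\mathbb E[q_\ell r_\ell]$ thus depends only on the nearby cutoff, up to exponentially small errors. Lengthening the sample by one unit translates its right half and inserts one unit of bulk. Hence

$$\mathbb EM_{\ell+1}-\mathbb EM_\ell=M+O(e^{-k^2}).$$

Multiply by $e^{-(z-E_1)^2}$, integrate along the line, and shift the contour to the real axis. Since $\operatorname{Re}M_\ell\ge0$,

$$\int\gamma\,e^{-(E-E_1)^2}dE\le\int\mathbb E\operatorname{Re}M_{\ell+1}\,e^{-(E-E_1)^2}dE+Ce^{-k^2}.\tag{3.3}$$

Energies with $|E-E_1|>\delta E_1$ contribute $O(e^{-ck^2})$. It remains to bound $\mathbb E\operatorname{Re}M_\ell$ when $\ell$ is of order $k^3$.

### B. Reflection from the Sample

Write (2.5) as

$$w'+ikw=i\mathcal F(w),\qquad \mathcal F(w)=a_0(1+w^2)+a_1w .$$

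In model A, $w=e^{i\phi_\ell}r_\ell$, $a_0=\Delta\chi_\ell$ and $a_1=\phi_\ell'$. In model B, $w=r_\ell$, $a_0=q_\ell$ and $a_1=0$. Suppose that $|a_0|+|a_1|\le c\delta k$ in a strip $|\operatorname{Im}x|\le y$, with $y\le C\Lambda$.

Choose $\vartheta\in C_c^\infty(-1,1)$ equal to 1 near zero. Define Fourier multipliers, acting on $e^{ipx}$, by

$$\mathcal P=\vartheta\Big(\frac{p+k}{\delta k}\Big),\qquad \mathcal G=\frac{1-\mathcal P}{p+k}.$$

The kernel of $\mathcal G$ has $L^1$ norm $C/(\delta k)$. So $w\mapsto\mathcal G\mathcal F(w)$ is a contraction on analytic functions in the strip bounded by $1/2$. Its fixed point $\tilde w$ tends to zero at infinity. On each horizontal line, $\|\mathcal F(\tilde w)\|_1\le C\|a_0\|_1\le k^C$.

The fixed point solves the differential equation up to the error $\mathcal P\mathcal F(\tilde w)$. Shifting the convolution contour up by $y$ bounds the $L^1$ norm of this error on the real axis by $k^Ce^{-(1-\delta)ky}$. The exact flow is isometric, so the distance between $w$ and $\tilde w$ grows at most at three times the modulus of the error. Therefore

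$$d_\ell\le k^Ce^{-(1-\delta)ky}.\tag{3.4}$$

**Model A.** Take $y=(\frac12-\delta)\Lambda/\omega_m$. The variance of $\phi_\ell'$ in the strip is $O(k^{1-2\delta})$. The hypothesis thus fails with probability at most $\exp(-ck^{1+2\delta})$, and in that case we use $|M_\ell|\le C\ell$.

**Model B.** Choose $y_0>0$ so small that $\mathbb E|\phi_\ell'|^2\le(1+\delta)\nu^2$ for $|\operatorname{Im}x|\le y_0$. Let $b$ be the supremum of $|\phi_\ell'|$ in that strip. Then $|q_\ell|\le Ck^{1-\delta}$ up to the height $y=\min\{y_0,(1-\delta)\Lambda/b\}$. Average the square of (3.4) using the Gaussian tail of $b$. Up to a factor $1-O(\delta)$, the exponent is

$$\min_{b>0}\Big[\frac{b^2}{2\nu^2}+\frac{2k\Lambda}{b}\Big]=I(k),\quad\text{attained at } b_0=(2\nu^2k\Lambda)^{1/3}.\tag{3.5}$$

In both models $\mathbb E\operatorname{Re}M_\ell\le e^{-(1-O(\delta))I(k)}$. Summing (3.3) over unit steps of $E_1$ proves (3.1).

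## IV. SMALL BIAS: THE RELAXED GRAINS

We now prove that

$$\mathbb E\,\mathcal C\to0\quad\text{uniformly for }\ \delta k_*\le k\le(1-\delta)k_* .\tag{4.1}$$

The relaxation is produced by rare fluctuations of $\phi$, each of which reflects very weakly. We first show how these reflections add up, and then estimate a single one in each model.

### A. Adding Up Weak Reflections

For $f=\int\hat f(\omega)e^{i\omega x}d\omega$, the Cameron–Martin norm of the process (2.3) is $\|f\|^2=\int2|\hat f|^2/\varrho(|\omega|)\,d\omega$. Choose real orthogonal functions $f_1,f_2$ of norm less than 1. We take their Fourier transforms to be Gevrey bumps supported where $\varrho>0$, so that they decay as $\exp(-|\operatorname{Re}x|^{9/10})$ in every fixed strip.

Divide the line into blocks of length $L=k^{6/5}$, with centres $x_j$. The translates $f_i(x-x_j)$ have Gram matrix at most 1 for large $L$. Indeed, its Fourier symbol is a Riemann sum for the Gram matrix of $f_1,f_2$. Consequently

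$$\phi=\phi_0+\sum_{j,i}g_{ji}f_i(x-x_j),$$

where the $g_{ji}$ are independent standard normal variables. The process $\phi_0$ is Gaussian and independent of them, with covariance bounded by that of $\phi$.

Let $\tilde q$ be obtained by keeping, in each block, only $\phi_0$ and that block's own two terms. Since $L^{9/10}\gg\ln t$, we have $|\tilde q-q|\le\eta$ on $[0,t]$ with probability tending to 1. Given $\phi_0$, the real-energy transfer matrices $T_j$ of $\tilde q$ across the blocks are independent.

Call a block *good* if $|\phi_0|\le\Lambda^{2/3}$ for $|\operatorname{Re}x-x_j|\le L$ and $|\operatorname{Im}x|\le Y_0$, where $Y_0$ is a large constant. Each block is good with probability tending to 1. We show in subsections B and C that for any $\delta'>0$ the $f_i$ can be chosen so that good blocks satisfy

$$\Xi_j\equiv\inf_{v,v'}\mathbb E_g\,d(T_jv,v')^2\ge e^{-(1+\delta')I(k)} .\tag{4.2}$$

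To use (4.2) we adapt Kolmogorov's converse maximal inequality to the hyperbolic disc. For a finite measure $\mu$ of mass $|\mu|$, let $V(\mu)=\min_v\int d(u,v)^2d\mu(u)$, attained at the barycentre $v_\mu$. Nonpositive curvature gives [12]

$$\int d(u,v)^2d\mu(u)\ge V(\mu)+|\mu|\,d(v,v_\mu)^2 .$$

Let $\mu_j$ be the law of $T_j\cdots T_10$, with paths discarded once they leave the ball of radius $\rho$ about 0. A single block moves 0 by at most $4\Delta L$.

By the last inequality, applying the random isometry $T_j$ raises $V$ by at least $|\mu_{j-1}|\Xi_j$. Discarding paths then lowers $V$ by at most $(2\rho+4\Delta L)^2$ times the discarded mass, because the new barycentre lies in the ball. Summing over $j$ gives

$$|\mu_n|\le\frac{2(2\rho+4\Delta L)^2}{\sum_{j\le n}\Xi_j}.\tag{4.3}$$

For small $\delta'$, the right side of (4.2) exceeds $t^{-1+2c}$. Take $n=\lfloor t^{1-c}\rfloor$ and $\rho=2\ln(C/\eta)+3$. At least half the blocks are good with probability tending to 1, and then $|\mu_n|\to0$.

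Suppose now that $J(nL)\ge\frac12$. The true $r$ solves the real-energy equation with potential $\tilde q$ up to an error $4\eta$. The accumulated hyperbolic displacement is at most $8\eta\int_0^{nL}\kappa\le4\ln2$. Since $d(r,0)\le\ln(C/\eta)$ everywhere, the path $T_j\cdots T_10$ stays in the ball of radius $\rho$. By (4.3), this event has vanishing probability.

By stationarity, for each fixed $m$ we then have $J(mnL)\le2^{-m}$ with probability tending to 1. Beyond that point $J$ decays at rate at least $2\eta$. Since $\eta nL\to0$, Eq. (4.1) follows.

It remains to prove (4.2). Centre a good block at the origin and call its transfer matrix $T$. For $|v|,|v'|\le1$ define

$$\Psi=T_{21}+vT_{22}-v'T_{11}-vv'T_{12},\qquad\text{so that}\quad d(Tv,v')\ge\frac{|\Psi|}{2\|T\|}.\tag{4.4}$$

We continue $\Psi$ to complex values of the $g_{ji}$, of size $O(k)$, with $q$ and $q^*$ each continued analytically. Two facts serve for both models.

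*Outside the core $|x|\le\ell_0=\Lambda^2$.* Here the added terms are $O(k^{-10})$. For the background, $q^*/k+iq^{*\prime}/k^2$ solves (2.5) up to $O(\Lambda^2/k^2)$. The two outer transfer matrices are therefore diagonal unitaries up to $O(k^{-3/4})$. In particular, $\|T\|\le e^{C\Lambda^2}$ for real parameters of this size.

*On vertical segments at $\operatorname{Re}x=\pm\ell_0$.* Here $|q|,|q^*|\le k^{o(1)}$. Take a segment of length $Y$, with $\Lambda^2/k\le Y\le C$. The integral equation shows that its transfer matrix is $e^{EY}$ times a coordinate projector, up to relative error $k^{-1+o(1)}$. The projector selects $\psi_1$ going down and $\psi_2$ going up.

We can therefore cross the core by going down, following a contour $\Gamma$, and coming back up. If the transfer matrix $\tilde T$ along $\Gamma$ is bounded, then

$$|\tilde T_{21}|\ge ck^{-1/2}\quad\Longrightarrow\quad|\Psi|\ge1\ \text{ for all }v,v',\tag{4.5}$$

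because $T_{21}$ is then large and dominates the other entries.

### B. One Tunnelling Path

Choose a bump $F\ge0$ supported in $[\omega_1,\omega_m]$, where $\omega_1=(1-\delta)\omega_m$. Put $f=\int Fe^{i\omega x}d\omega$, $f^*=\int Fe^{-i\omega x}d\omega$ and $m_n=\int\omega^nF\,d\omega$. Let $f_1,f_2$ be equal small multiples of $\operatorname{Re}f$ and $\operatorname{Im}f$. Then

$$\phi=\phi_0+af+a'f^*,$$

where $a'=\bar a$ is a complex Gaussian variable. The function $\Psi(a,a')$ is entire.

**(i) A complex point where $\Psi$ is large.** Take $a=0$ and $a'=ia_*$, with $a_*=k/m_1$. Put

$$S=kx-ia_*(f^*-m_0),\qquad \psi_1=e^{iEx}\chi_1,\qquad \psi_2=e^{-iEx+a_*m_0}\chi_2 .$$

With $q_0=\Delta e^{i\phi_0}$ the equations become

$$\chi_1'=-iq_0e^{-iS}\chi_2,\qquad \chi_2'=iq_0^*e^{iS}\chi_1 .\tag{4.6}$$

Since $F\ge0$, we have $\operatorname{Im}S\ge0$ on the real axis and $\operatorname{Re}S'>0$ below it. The level line $\operatorname{Im}S=0$ in the lower half-plane is therefore a graph $\Gamma$, of bounded depth. It has a right-angled corner at the saddle point $x=0$, and its ends lie at depth $m_0/m_1+o(1/k)$. On $\Gamma$ we have $|S'|\ge ck\min(1,|x|)$ and $|S''|\le Ck$.

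Let $\Pi$ be the primitive along $\Gamma$ of the coefficient matrix of (4.6). Integration by parts outside $|x|\le k^{-1/2}$ gives $\|\Pi\|\le k^{-1/2+o(1)}$. Substitute $\chi=(1+\Pi)\tilde\chi$. The new coefficient matrix is $(1+\Pi)^{-1}\Pi'\Pi$, and $\Pi'\Pi$ is diagonal. Thus $\tilde T$ is bounded, and

$$|\tilde T_{21}|=\Big|\int_\Gamma q_0^*e^{iS}dx\Big|+O(k^{-1+o(1)}).$$

Move this integral to the real axis; the end segments contribute $k^{-1+o(1)}$. Laplace's method gives the modulus $\Delta(2\pi/a_*m_2)^{1/2}(1+o(1))$. By (4.5), $|\Psi(0,ia_*)|\ge1$.

**(ii) A Taylor coefficient of low order is not small.** After the gauge change $\psi\to e^{-i\phi\tau_z/2}\psi$, the transfer matrix on a horizontal line is bounded by $\exp(\frac12\int|\phi'|+C\ell_0)$. Hence $|\Psi|\le e^{Ck}$ for $|a|,|a'|\le k$.

For $a=0$ and $|a'|=Kk$, cross the core at depth $Y=\omega_1^{-1}\ln K$. The $L^1$ norm of $f^{*\prime}$ on that line is at most $Ce^{-\omega_1Y}$. Therefore $|\Psi|\le e^{Ck}K^{k/\omega_1}$, with $C$ independent of $K$.

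Write $\Psi=\sum c_{jn}a^ja'^n$ and take $K$ to be a large constant. Cauchy's estimate shows that the terms with $n>(1+\delta)k/\omega_1$ contribute $o(1)$ to $\Psi(0,ia_*)$. So for some $n\le(1+\delta)k/\omega_1$,

$$|c_{0n}|\ge e^{-Ck}k^{-n}.$$

**(iii) Return to real fields.** One angular harmonic of $\Psi(a,\bar a)$ is $\bar a^nh(|a|^2)$, where $h(u)=\sum_jc_{j,n+j}u^j$. We have $|h|\le e^{Ck}k^{-n}$ for $|u|\le k^2$, and $|h(0)|\ge e^{-Ck}k^{-n}$.

Apply the two-constants theorem to the disc $|u|<2k$ slit along $[k/2,k]$. It gives a point of the slit where $|h|\ge e^{-Ck}k^{-n}$, with a larger $C$. By Cauchy's bound on $h'$, a bound of the same form holds on an interval of length $e^{-Ck}$.

The Gaussian weight there is at least $e^{-Ck}$. Parseval's identity in the angle and (4.4) now give $\Xi_j\ge e^{-Ck}k^{-n}$. This is (4.2) for model A.

### C. Two Tunnelling Paths

Choose an even $F\ge0$ with $\int F=1$, supported away from zero and approximating a multiple of $\omega^2\varrho(|\omega|)$. Define an odd function $f$ by $f'=\int Fe^{i\omega x}d\omega$. We can arrange $\|f\|^{-1}>(1-\delta)\nu$.

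Near zero $f'=1-m_2x^2/2+\dots$, where $m_2=\int\omega^2F$. Outside any neighbourhood of zero, $|f'|\le1-c$. Taking $f_1,f_2$ proportional to $f,f'$ and absorbing $\Phi$ into $\phi_0$, we have

$$\phi=\phi_0+bf+sf' .$$

The variables $b,s$ are independent centred Gaussians, and $b$ has standard deviation $(1-\delta)\nu$. We restrict $b$ to the interval $\mathcal I=[b_0,\,b_0+2b_0^2/k]$, with $b_0$ as in (3.5).

For complex $s=O(\Lambda)$, use the coordinate $\zeta=x+s/b$. Then $\phi=bf(\zeta)+\phi_1(\zeta)$, where $\phi_1$ and its derivatives are $O(\Lambda^{2/3})$. For $|\operatorname{Im}\zeta|\le C\Lambda/b$,

$$\operatorname{Im}\phi=bf'(\operatorname{Re}\zeta)\operatorname{Im}\zeta+o(1).\tag{4.7}$$

**(i) The contour.** Take $s=s_1=i(\Lambda+\sqrt\Lambda)$. Define $\Lambda'=\Lambda+O(1)$ by $2\Delta\cosh\Lambda'=E$. Let $\Omega$ be the region

$$|\operatorname{Re}\zeta|\le\ell_0,\qquad 0\le\operatorname{Im}\zeta\le(\Lambda+\sqrt\Lambda)/b,\qquad \operatorname{Im}\phi\le\Lambda'.$$

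In $\Omega$ we have $|q|\le E$. Hence $p=2\sqrt{E^2-q^2}$ satisfies $|\arg p|\le\pi/4$, and the action $S=\int_0^\zeta p\,d\zeta$ has imaginary part increasing upwards. Integrating vertically with (4.7) gives

$$\operatorname{Im}S=k\operatorname{Im}\zeta+O(k/b).\tag{4.8}$$

The turning points $\zeta_j$, where $p=0$, lie on the upper boundary at $\phi=u_j=j\pi+i\Lambda'$. By (4.7) they have $|\operatorname{Re}\zeta_j|\le C\Lambda^{-1/4}$. In this range $\phi'=b(1+o(1))$, so $\phi$ has an analytic inverse $Z(u)$.

Write $S_j=S(\zeta_j)$, and let $j_0$ minimise $\operatorname{Im}S_j$. By (4.7) and (4.8), $\operatorname{Im}S_{j_0}=(k/b)(\Lambda+O(1))$ and $\operatorname{Re}\zeta_{j_0}=O(\Lambda^{-1/2})$.

On the boundary arc $\phi=u_j+\theta$, $0<\theta<\pi$,

$$p=k(2\sin\theta)^{1/2}e^{i(\pi/4-\theta/2)}(1+o(1)).$$

On each half of this arc, $\operatorname{Im}S$ is therefore at least its value at the adjacent turning point. On the flat part of the upper boundary it exceeds $\operatorname{Im}S_{j_0}$ by (4.8).

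The level line $\operatorname{Im}S=\operatorname{Im}S_{j_0}-1$ is thus a graph $\Gamma$ crossing $\Omega$. In the $x$-plane its ends lie at depth $(\sqrt\Lambda+O(1))/b$, so (4.5) applies.

**(ii) The turning points.** As a function of $u=\phi$, $p$ has period $\pi$. Its integral over a period is $\pi k+O(1/k)$, as one sees by moving the contour to the real axis. Since $Z'''=O(b^{-3})$ and $k/b^3=O(1/\Lambda)$,

$$S_{j+1}-2S_j+S_{j-1}=\pi^2kZ''(u_j)+o(1).\tag{4.9}$$

Now $Z''=-b^{-2}f''/f'^3+O(\Lambda^{2/3}b^{-3})$, and $\operatorname{Im}\zeta_j\sim\Lambda/b$. The imaginary part of (4.9) is therefore $\pi^2m_2/2\nu^2+o(1)$. So $\operatorname{Im}(S_j-S_{j_0})\ge c(j-j_0)^2-C$.

As $b$ runs through $\mathcal I$, expression (4.9) changes by $o(1)$, because $\partial_bZ''=O(b^{-3})$. On the other hand, $\partial_b(S_{j_0+1}-S_{j_0})=-\pi kb^{-2}(1+o(1))$. We may thus keep $j_0$ fixed, and for bounded $n$,

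$$S_{j_0+n}-S_{j_0}=\beta_n-2\pi n\tau+o(1),\qquad \tau=\frac{b-b_0}{|\mathcal I|}\in[0,1].\tag{4.10}$$

Here the $\beta_n$ do not depend on $b$, and $\beta_0=0$.

**(iii) Transfer along $\Gamma$.** Put $\psi=e^{g\tau_x}\chi$ with $\tanh2g=q/E$. At the ends of $\Gamma$, $g=o(1)$. The equation becomes

$$\frac{d\chi}{dS}=\Big(\frac i2\tau_z-h\,\tau_x\Big)\chi,\qquad h=\frac{dg}{dS}=\frac{2Eq'}{p^3}.$$

Shift $S$ by a constant so that it is real on $\Gamma$ and $S_{j_0}=i$. One integration by parts shows that an arc of $\Gamma$ changes the interaction-picture transfer matrix by

$$O\Big(\sup|h|+\int(|dh/dS|+|h|^2)\,dS\Big).$$

Where $|\phi-u_j|\ge1$ for all $j$, we have $|h|\le Cb/k$ and $|dh/d\zeta|\le Cb^2/k$. These arcs contribute $O(b^2\ell_0/k)=o(1)$ in total.

Near a turning point, $|h|\le C/|S-S_j|$ and $|dh/dS|\le C/|S-S_j|^2$. By step (ii), the points with $|j-j_0|>n_0$ contribute $O(1/n_0)$ in total. The remaining points contribute $O(n_0/R_0)$ outside the windows $|S-\operatorname{Re}S_j|\le R_0$.

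Inside these windows, $h=\pm(1+o(1))/[6(S-S_j)]$. We use the Airy connection formula [13]. For $h=\pm1/[6(S-S_j)]$ with $\operatorname{Im}S_j>0$, the interaction-picture transfer matrix along the whole real line is lower triangular with unit diagonal. Its lower entry is $\mp2i\sin(\pi/6)e^{iS_j}=\mp ie^{iS_j}$. Restricting to the window changes it by $O(1/R_0)$.

Multiplying these matrices shows that $\tilde T$ is bounded, and that

$$|\tilde T_{21}|=\Big|\sum_{|j-j_0|\le n_0}\pm e^{iS_j}\Big|+O\Big(\frac1{n_0}+\frac{n_0}{R_0}\Big)+o(1).$$

The sum is bounded uniformly in $n_0$. By (4.10), its mean square over $\tau$ is at least $e^{-2}-o(1)$. Fix $n_0$ large, and then $R_0$ large. Then $|\tilde T_{21}|\ge1/5$ for a fixed positive fraction of $b\in\mathcal I$. For these $b$, (4.5) gives $|\Psi(s_1)|\ge1$.

**(iv) Return to real fields.** Consider the rectangle $0\le\operatorname{Im}s\le K\Lambda$, $|\operatorname{Re}s|\le K^2\Lambda$, with $K$ a large constant. Cross the core along real $\zeta$, where $q$ is bounded by (4.7). Including the two vertical segments gives $|\Psi(s)e^{iks/b}|\le e^{C\Lambda^2}$ throughout the rectangle.

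Seen from $s_1$, the bottom side has harmonic measure at least $1-2/K$, with density at most $1/\Lambda$. Subharmonicity of $\ln|\Psi e^{iks/b}|$ and Jensen's inequality give

$$\int_{|s|\le K^2\Lambda}|\Psi|^2ds\ge\exp\Big[-(1+O(1/K))\frac{2k\Lambda}{b}\Big].$$

The Gaussian density of $s$ on this interval is at least $e^{-C\Lambda^2}$. The admissible values of $b$ have probability at least $\exp[-(1+O(\delta))b_0^2/2\nu^2]$. Equations (3.5) and (4.4) now give (4.2) for model B.

## V. COMBINING THE BOUNDS – PHYSICAL RESULTS

We first bound (2.8) from above, with $K=(1+\delta)k_*/2$. By (2.9), the energies $|E|\le K+1$ contribute at most $K+O(1)$ to $\bar R$. The function $\operatorname{Re}M$ is the Poisson integral of $\gamma$. By (2.10) and (3.1), the other energies contribute at most

$$C\eta^{-1}\int_{|E|>K}\gamma\,dE+C\int\gamma\,dE=O(1).$$

For the lower bound, keep only $\delta k_*\le2|E|\le(1-\delta)k_*$ in (2.8). Equations (2.9) and (4.1) give $\bar R\ge(1-2\delta-o(1))k_*/2$. Since $\delta$ is arbitrary,

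$$\bar R(t)\sim k_*/2 .\tag{5.1}$$

Solving $I(k_*)=\ln t$ gives (1.5).

We can also remove the time average. At $\beta=0$, $1-P=\frac12[1-\langle\tau_z(t)\tau_z\rangle]$ is a positive superposition of functions $1-\cos\omega t$. By the Lévy–Khintchine theorem, its continuous limit has the form

$$R(t)=\int(1-\cos\omega t)\,d\mu(\omega),$$

a possible $t^2$ term being excluded by (5.1). With $x=\omega t$, we have $\bar R(t)=\int x^2(1+x^2)^{-1}d\mu$.

Equation (5.1) gives $\bar R(2t)-\bar R(t)=o(\bar R)$, and hence $\int\min(x^2,x^{-2})\,d\mu=o(\bar R)$. It follows that $\mu(|\omega|>1/t)\sim\bar R(t)$, and that for $t'\le t$

$$R(t')=\bar R(t)-\int_{|\omega|>1/t}\cos\omega t'\,d\mu+o(\bar R(t)).$$

An interval of length $1/t$ in the integration range lies within one octave, so it has measure $o(\bar R(t))$. Averaging with the Fejér kernel shows that the last integral has mean square $o(\bar R^2)$ over $t'\le t$. Thus $R\sim\bar R$ outside a set of times of density zero.

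To compare with Ref. [1], let the couplings be narrowly distributed around $\omega_o$. Put $\lambda=\frac12\sum_j\alpha_j^2$ and $\beta=\xi=0$. Then $W(0)\approx\omega_o^{-1}\sqrt{2/\pi N}$ and $\nu^2\approx2\lambda\omega_o^2$, so

$$1-P\approx\frac1{\sqrt{2\pi N}}\frac{\ln t}{\ln\ln t}\quad\text{(A)},\qquad 1-P\approx\frac2{27}\sqrt{\frac{6\lambda}{\pi N}}\,\frac{(\ln t)^{3/2}}{\ln\ln t}\quad\text{(B)}.\tag{5.2}$$

The first expression is the leading form of Eq. (6.1) of Ref. [1], obtained here without spin diffusion. The second exceeds it by a factor growing as $\sqrt{\ln t}$.

The difference has a simple interpretation, which is not needed for the proof. With one path, successive virtual flips apply $e^{i\Theta}$ and $e^{-i\Theta}$, which tend to undo each other. With two paths, the giant spin can leave by one and return by the other, so that $n$ flips apply $e^{in\Theta}$. The nuclei then absorb an energy $k$ with probability roughly $\exp(-k^2/2n^2\nu^2)$, at a cost $(\Delta/k)^{2n}$. Optimising over $n$ reproduces the exponent (1.6).

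## VI. SUMMARY & CONCLUSIONS

A large nuclear bath with continuously distributed couplings relaxes a giant spin without any internuclear interaction. By time $t$, the grains within a bias of about $k_*(t)/2$ of resonance have lost their magnetisation. This window grows without limit, according to (1.5). Temperature and external field enter only through the factor $W(\xi)$.

The leading coefficients do not depend on $\Delta$ or $\Phi$. The one-path law is set by the largest hyperfine frequency, and the two-path law by the second moment $\nu^2$. The two-path law is not obtained from the lowest-order tunnelling rate.

The limit $N\to\infty$ is taken before $t\to\infty$, and we have not determined how long the laws persist at a given $N$. In particular, we do not exclude blocking in a molecule with few nuclei. Corrections to (1.5) may vanish very slowly, since $\ln k$ and $\ln(k/\Delta)$ are equivalent at this order. Spin diffusion, phonons and interactions between grains are not included. Applications also require $k_*$ to remain below the next excited level of the giant spin.
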